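\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\la}{\lambda}
\newcommand{\EZ}{\mathbf{E}}
\newcommand{\cH}{\check H}

\begin{document}
\title{On the cohomology of the classifying space of $PU(8)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

The cohomology of $BPU(n)$ is the ring of characteristic classes of bundles of $n\times n$ matrix algebras. Once $n$ is inverted it is a polynomial ring on classes of degrees $4,6,\dots,2n$. The torsion is much less well understood. It contains the Brauer class, and it is the source of the obstructions in the topological period-index problem (\cite{AW}). Its determination is a classical open problem.

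Complete answers are known for few values of $n$. Apart from $PU(2)\simeq SO(3)$, the first were the mod $3$ cohomology of $BPU(3)$, due to Kono, Mimura and Shimada (\cite{KMS}), and the mod $2$ cohomology of $BPU(4m+2)$, due to Kono and Mimura (\cite{KM}). Toda (\cite{To}) computed the mod $2$ cohomology for $n=4$ and treated several orthogonal and symplectic analogues. The case of an odd prime $n$ was settled by Vistoli (\cite{Vi}) and by Kameko and Yagita (\cite{KY}). The integral cohomology of $BPU(4)$ was found recently by Fan (\cite{Fa}). For arbitrary $n$, Crowley and Gu (\cite{CG}) identified the cohomology modulo torsion, while the groups themselves are known up to degree $14$ by work of Gu (\cite{Gu}) and of Fan, Zha, Zhang and Zhong (\cite{FZZZ}).

Thus $n=8$ is the first prime power left open, and the first value for which the mod $2$ Betti numbers are unknown. We compute all the integral cohomology groups in this case.

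Like Toda, we use the Eilenberg--Moore spectral sequence. Its $E_2$-term is the cohomology of the additive group acting by translation on monic polynomials of degree $8$. We study it through the polynomials whose set of roots has a translational symmetry. Two families of such polynomials describe the $E_2$-term after localization. A \v Cech spectral sequence then recovers the $E_2$-term itself in positive cohomological degrees. That spectral sequence has a single differential, which turns out to be a residue pairing. Its integral version gives the orders of the torsion classes.

\smallskip

To state the results, put
\[
b(q)=\frac1{(1-q^{16})(1-q^{24})(1-q^{28})},\qquad
\chi(q)=\prod_{j=2}^8\frac1{1-q^j},
\]
\begin{align*}
\Phi(\sigma,q)=b(q)\Bigg[&
\frac{(1+\sigma q^{16})(1-\sigma^4q^{32})}
{(1-\sigma q)(1-\sigma q^2)(1-\sigma q^4)(1-\sigma q^8)}
+\frac{\sigma q^5(1-q^{28})}{(1-\sigma q)(1-q)(1-q^4)}\\
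&-1-\sigma\,(q^{17}+q^{25}+q^{29}+q^{31}+q^{32})-\sigma^2q^{33}\Bigg].
\end{align*}
The main result is proved in section 5.

\begin{theorem}\label{main}
Each group $H^d(BPU(8),\Z)$ is a direct sum of copies of $\Z$, $\Z/2$, $\Z/4$ and $\Z/8$. Its rank is the coefficient of $t^d$ in $\chi(t^2)$. The number of its finite cyclic summands is the coefficient of $t^d$ in
\[
\frac t{1+t}\bigl(\Phi(t,t^2)-\Phi(-1,t^2)\bigr).
\]
Among these, the summands $\Z/8$ are counted by $t^3b(t^2)$, and the summands $\Z/4$ by
\[
(t^{19}+t^{27}+t^{31}+t^{43}+t^{47}+t^{55}+t^{67}+t^{70})\,b(t^2).
\]
\end{theorem}

The series counting the finite summands begins
\[
t^3+t^6+t^9+t^{10}+t^{11}+t^{12}+t^{13}+t^{14}+3t^{15}+t^{16}+t^{17}+4t^{18}+3t^{19}+\cdots .
\]
For example, the torsion subgroup in degree $19$ is $\Z/4\oplus(\Z/2)^2$.

The same calculation gives the mod $2$ Betti numbers for several related groups, among them the adjoint group of type $D_4$ (section 4). Put $\Psi(q)=\chi(q)-\Phi(-1,q)$.

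\begin{theorem}\label{series}
The Poincar\'e series of $H^*(BG,\Z/2)$ is as follows:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|l}
G&\sum_d t^d\dim H^d(BG,\Z/2)\\ \hline
PU(8)&\Psi(t^2)+\Phi(t,t^2)\\
SU(8)/\mu_2,\ SU(8)/\mu_4&\Psi(t^2)+\Phi(t,t^2)/(1-t)\\
PO(8)&\Psi(t)+\Phi(t,t)\\
PSO(8)&(1-t)\Psi(t)+2\Phi(t,t)\\
PSp(8)&\bigl(\Psi(t^4)+\Phi(t,t^4)\bigr)/\bigl((1-t^2)(1-t^3)\bigr).
\end{array}
\]
\end{theorem}

These results are additive. We do not obtain presentations of the rings, and we do not solve the problem for higher powers of $2$.

\bigskip

\textbf{Conventions and notations.} We write $k=\mathbf F_2$. From now on integral coefficients are localized at $2$; nothing is lost, since $BPU(8)$ has no odd torsion. The group $Sp(8)$ is the compact symplectic group of rank $8$. The coordinate of $\Ga$ is $\tau$. All $\Ga$-modules are graded by \emph{weight}, with $\tau$ of weight $1$. A class of cohomological degree $s$ and weight $w$ has bidegree $(s,w)$ and contributes $\sigma^sq^w$ to generating series. A single superscript denotes the degree $s$.

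\section{Basic notations and results}

\subsection{Translation of polynomials and the Eilenberg--Moore spectral sequence}

Write
\[
f(X)=\prod_{i=1}^n(X+x_i)=X^n+c_1X^{n-1}+\dots+c_n .
\]
The group $\Ga$ acts on $\Z[c_1,\dots,c_n]$ and on $R_n=k[c_1,\dots,c_n]$ by $x_i\mapsto x_i+\tau$, that is, by
\begin{equation}\label{coaction}
c_i\longmapsto\sum_{j=0}^i\binom{n-j}{i-j}c_j\tau^{i-j}\qquad(c_0=1).
\end{equation}
We put
\[
E(n)=H^*(\Ga,R_n),\qquad E=E(8),\qquad \EZ=H^*(\Ga,\Z[c_1,\dots,c_8]).
\]
Recall (\cite{Ja}, I.4) that $H^*(\Ga,k)=k[\la_0,\la_1,\dots]$, where $\la_i$ is the class of $\tau^{2^i}$, of bidegree $(1,2^i)$. The cohomology of the $r$-th Frobenius kernel is $k[\la_0,\dots,\la_{r-1}]$. We denote by $\delta$ the integral Bockstein and by $\beta$ its reduction mod $2$. The binomial theorem gives
\[
\beta\la_0=0,\qquad\beta\la_{i+1}=\la_i^2 .
\]
In each weight the normalized cobar complex computing $\EZ$ is free of finite rank. Over $\mathbf Q$ the action has the slice $c_1=0$. Hence $\EZ^{s,w}$ is finite for $s>0$, and
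\begin{equation}\label{euler}
\sum_{s,w}(-1)^sq^w\dim E^{s,w}=\chi(q).
\end{equation}

If $Z$ is a closed central subgroup of a compact Lie group $G$, the action of $BZ$ on $BG$ gives a multiplicative first quadrant spectral sequence
\[
E_2=\mathrm{Cotor}_{H^*(BZ)}(k,H^*(BG))\Longrightarrow H^*(B(G/Z),k),
\]
whose edge map is the restriction to $BG$ (\cite{To}; see also \cite{KS}). For $PU(n)$ we have $E_2=E(n)$, with bidegree $(s,w)$ in total degree $s+2w$. In this case the spectral sequence exists integrally as well. For $PO(n)$ we again have $E_2=E(n)$, with total degree $s+w$. For $PSp(n)$ the variable $\tau$ in (\ref{coaction}) is replaced by $\tau^4$.

In all three cases the $\la_i$ are permanent cycles. Indeed they come from the corresponding spectral sequence for $K(\Z,3)$ or $K(\Z/2,2)$, which collapses by Serre's calculation of the cohomology of these spaces. In section 5 we shall also use the following.

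\begin{theorem}[Crowley--Gu, \cite{CG}, Th.~1.3]\label{cg}
The image of $H^*(BPU(n),\Z)$ in $H^*(BU(n),\Z)$ is the whole ring of primitive elements, that is, the ring of $\Ga$-invariants of $\Z[c_1,\dots,c_n]$.
\end{theorem}

\subsection{Miscellaneous results}

Let $N^{(r)}$ be the module $N$ with $\tau$ replaced by $\tau^{2^r}$ and weights multiplied by $2^r$. Since $H^*(\Ga,k)$ surjects onto the cohomology of the Frobenius kernels, the Hochschild--Serre spectral sequence gives
\begin{equation}\label{twist}
H^*(\Ga,N^{(r)})\simeq k[\la_0,\dots,\la_{r-1}]\otimes H^*(\Ga,N)^{(r)} .
\end{equation}

\begin{lemma}\label{additive}
Let $C$ be a polynomial $k$-algebra with trivial action, and let $\phi=\sum_{j=0}^r\phi_j\tau^{2^j}\in C[\tau]$ be monic. Let $\Ga$ act on $C[y]$ by $y\mapsto y+\phi(\tau)$. Then $H^*(\Ga,C[y])=C[\la_0,\dots,\la_{r-1}]$, and in this ring $\sum_j\phi_j^{2^i}\la_{i+j}=0$ for all $i\ge0$.
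\end{lemma}

\begin{proof}
By Shapiro's lemma we are computing the cohomology of the finite flat group scheme $\ker\phi$ over $C$. Its coordinate coalgebra has the basis $1,\tau,\dots,\tau^{2^r-1}$ and does not depend on $\phi$. So the cohomology is that of the Frobenius kernel. The relations hold because $\phi^{2^i}$ is the coboundary of $y^{2^i}$.
\end{proof}

The substitutions $x_i\mapsto x_i+\epsilon x_i^2$ and $\tau\mapsto\tau+\epsilon\tau^2$ commute with translation. They induce a ring homomorphism $P=\sum\epsilon^jP^j:E\to E[\epsilon]$ with
\[
P\la_i=\la_i+\epsilon^{2^i}\la_{i+1},
\]
and $P^j$ vanishes in weights less than $j$. The next lemma is a standard use of instability.

\begin{lemma}\label{unstable}
Let $M\subset E$ be a bigraded $H^*(\Ga,k)$-submodule stable under the $P^j$. An element of $E/M$ killed by a power of $\la_0$ is killed by a power of each $\la_i$.
\end{lemma}

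\begin{proof}
Suppose that $y$ is homogeneous and $\la_i^Ny\in M$. We may take for $N$ a power of $2$ larger than the weight of $y$. Then $P^{2^iN}(\la_i^Ny)=\la_{i+1}^Ny$.
\end{proof}

We need the $E_2$-term for $n=4$. It is known (\cite{To}), but a short proof can be given.

\begin{lemma}\label{four}
The series of $E(4)$ is
\[
\frac1{(1-q^4)(1-q^6)}\left(\frac q{1-q}+\frac{1+\sigma q^4}{(1-\sigma q)(1-\sigma q^2)}\right).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{additive}, the cohomology of $R_4/(c_1)$ is $V=k[c_2,c_3,\la_0,\la_1]$, with $\la_2=c_2\la_1+c_3\la_0$. Consider the exact sequence
\[
E(4)\xrightarrow{\ c_1\ }E(4)\xrightarrow{\ \pi\ }V\xrightarrow{\ \Delta\ }E(4)\xrightarrow{\ c_1\ }E(4).
\]
The composite $\pi\Delta$ is a derivation, and (\ref{coaction}) gives $\Delta c_2=\la_0$, $\Delta c_3=\la_1$. Thus $(V,\pi\Delta)$ is the Koszul complex of $\la_0,\la_1$ over $V_0=k[c_2^2,c_3^2,\la_0,\la_1]$. Its cycles are $V_0\oplus V_0\la_2$, and they contain the image of $\pi$.

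The polynomials $e_4=c_2^2+c_1c_3$ and $e_6=c_3^2+c_1c_2c_3+c_1^2c_4$ are invariant, so every cycle is in the image of $\pi$. By induction on the weight, $E(4)$ is generated by $c_1,e_4,e_6,\la_0,\la_1,\la_2$.

Exactness gives $c_1\la_0=c_1\la_1=0$, whence $E(4)^{1,3}=0$. So the equality $\pi\Delta(c_2c_3)=\la_2$ implies $\Delta(c_2c_3)=\la_2$, and $c_1\la_2=0$. Therefore $\ker\pi=c_1k[c_1,e_4,e_6]$. As $c_1,e_4,e_6$ are algebraically independent, the formula follows.
\end{proof}

\begin{lemma}\label{bound}
The series of $E[\la_0^{-1}]^0$ is bounded, coefficient by coefficient, by
\[
\frac1{(1-q)(1-q^{16})(1-q^{24})}\left(\frac{q^4}{1-q^4}+\frac{1+q^{15}}{(1-q^3)(1-q^7)}\right).
\]
\end{lemma}

\begin{proof}
The first Frobenius kernel acts on $R_8$ through the derivation $\partial$ with $\partial c_{2j}=c_{2j-1}$ and $\partial c_{2j-1}=0$. For $j>0$ its $j$-th cohomology group is
\[
\la_0^j\cdot(\ker\partial/\operatorname{im}\partial)=\la_0^j\,k[c_2^2,c_4^2,c_6^2,c_8^2].
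\]
This group maps injectively to the corresponding group for the locus $f(X)=g(X^2)$, where the quartic $g$ is translated by $\tau^2$. So it is $\la_0^jR_4^{(2)}$ as a $\Ga$-module.

By (\ref{twist}), applied to the quotient of $\Ga$ by the Frobenius kernel, the $j$-th row of the Hochschild--Serre spectral sequence is $\la_0^jk[\la_1]\otimes E(4)^{(2)}$ for $j>0$. The row $j=0$ lies in the region $w\ge2s$, so it misses the bidegree $(N,w+N)$ for large $N$. Hence $E[\la_0^{-1}]$ is bounded in each bidegree by $k[\la_0^{\pm1},\la_1]\otimes E(4)^{(2)}$. Now apply Lemma \ref{four}.
\end{proof}

\subsection{A \v Cech spectral sequence}

The following construction is modelled on Greenlees's description of the Tate cohomology of a finite group (\cite{Gr}).

For $i=0,1,2$ let $\eta_i=\delta\la_{i+1}\in H^2(\Ga,\Z)$. Then $2\eta_i=0$, and $\eta_i$ reduces to $\la_i^2$. For a $\Z[\eta_0,\eta_1,\eta_2]$-module $M$, let $\cH^j(M)$, $j=0,1,2$, be the cohomology groups of
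\begin{equation}\label{cech}
\bigoplus_iM[\eta_i^{-1}]\longrightarrow\bigoplus_{i<j}M[(\eta_i\eta_j)^{-1}]\longrightarrow M[(\eta_0\eta_1\eta_2)^{-1}].
\end{equation}

Let $I$ be the cobar resolution of the trivial module $\Z$. The complex $C(N)=(N\otimes I^{\otimes3})^{\Ga}$ is exact in $N$ and computes $H^*(\Ga,N)$. Represent the $\eta_i$ by chain maps $I\to I[2]$, one acting on each factor. They commute, so we may apply (\ref{cech}) to $C(N)$.

Denote the cohomology of the total complex by $\widehat E$ if $N=R_8$, and by $\widehat\EZ$ if $N=\Z[c_1,\dots,c_8]$. The columns give a filtration $F^0\supset F^1\supset F^2$ and a spectral sequence
\[
\cH^j(E)^s\Longrightarrow\widehat E^{\,s+j},
\]
whose only possible differential is
\[
d:\cH^0(E)^s\longrightarrow\cH^2(E)^{s-1}.
\]
It preserves weights. Inserting a fourth factor $I$ to represent products, we see that this is a spectral sequence of $E$-modules. The same holds for $\widehat\EZ$.

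\begin{proposition}\label{comparison}
The natural map $E^s\to\widehat E^s$ is surjective for $s=0$ and bijective for $s\ge1$. The map $\EZ^s\to\widehat\EZ^s$ is bijective for $s\ge1$.
\end{proposition}

\begin{proof}
The homotopy fibre $\Gamma(N)$ of the map from $C(N)$ to the total complex is the direct limit over $m$ of the complexes
\[
\bigl(N\otimes\mathrm{fib}(\eta_0^m)\otimes\mathrm{fib}(\eta_1^m)\otimes\mathrm{fib}(\eta_2^m)\bigr)^{\Ga}.
\]
The fibre of $\la_i:k\to k[1]$ is the module $W_i$ spanned by $1$ and $\tau^{2^i}$. So in the derived category the reduction of $\mathrm{fib}(\eta_i^m)$ is an iterated extension of objects $W_i[j]$ with $j\ge0$.

The module $W=W_0\otimes W_1\otimes W_2$ consists of the polynomials in $\tau$ of degree less than $8$. Sending $\tau$ to $x_1$ identifies $R_8\otimes W$ with $R_8[x_1]$. This algebra has the slice $x_1=0$, so it has no higher cohomology. Therefore $H^s(\Gamma(R_8))=0$ for $s>0$, which proves the first assertion.

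It follows that $H^s(\Gamma(\Z[c_1,\dots,c_8]))$ is divisible for $s\ge1$ and torsion free for $s\ge2$. On the other hand, $\EZ^{s,w}$ is finite for $s\ge1$. Also $\widehat\EZ$ is killed by $8$, because $2\eta_i=0$ and there are three columns. The long exact sequence now gives the second assertion.
\end{proof}

\section{The $E_2$-term for $PU(8)$}

Define invariants $a_j\in E^{0,j}$ by
\[
a(T)=\prod_{i<j}(T+x_i+x_j)=\sum_{j=0}^{28}a_jT^{28-j},
\]
and put
\[
z=a_4,\qquad D_1=a_{16},\qquad D_2=a_{24},\qquad D_3=a_{28},\qquad B=k[D_1,D_2,D_3].
\]
Let $A\subset E$ be the subalgebra generated by all the $\la_i$ and $a_j$. It is stable under the $P^j$, since $Pa_j$ is a symmetric polynomial in the $28$ sums of two roots.

\subsection{Classes detected on two families of polynomials}

The first family consists of the polynomials
\[
f(X)=X^8+b_1X^4+b_2X^2+b_3X+y .
\]
In general their roots form a coset of an additive group of order $8$. By Lemma \ref{additive}, restriction to this family is a homomorphism
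\[
r:E\longrightarrow k[b_1,b_2,b_3,\la_0,\la_1,\la_2],
\]
and in the target
\begin{equation}\label{recursion}
\la_{i+3}=b_1^{2^i}\la_{i+2}+b_2^{2^i}\la_{i+1}+b_3^{2^i}\la_i .
\end{equation}
Moreover $r(a(T))=(T^7+b_1T^3+b_2T+b_3)^4$. Thus $r(D_i)=b_i^4$, and the other $a_j$ with $j>0$ map to zero. In particular $B$ is a polynomial ring, with series $b(q)$. Put $S=r(A)$.

\begin{lemma}\label{S}
The ring $S$ is the quotient of $B[\la_0,\dots,\la_4]$ by the relations
\[
\la_3^4=D_1\la_2^4+D_2\la_1^4+D_3\la_0^4,\qquad
\la_4^2=D_1\la_3^2+D_2\la_2^2+D_3\la_1^2 .
\]
It is free over $B[\la_0,\la_1,\la_2]$ on the $\la_3^i\la_4^j$ with $0\le i\le3$, $0\le j\le1$.
\end{lemma}

\begin{proof}
By (\ref{recursion}) the relations hold and the eight monomials generate $S$. It suffices to show that the corresponding extension of fraction fields has degree $8$.

The element $\la_3^2=b_1^2\la_2^2+b_2^2\la_1^2+b_3^2\la_0^2$ is not in the fraction field of $B[\la_0,\la_1,\la_2]$. So adjoining $\la_3$ gives an extension of degree $4$, namely $k(b_1^4,b_2^4,\la_0,\dots,\la_3)$. Here $b_1,b_2,\la_0,\dots,\la_3$ are algebraically independent. This field does not contain
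\[
\la_4=b_1^2(\la_3+\la_1\la_2^2/\la_0^2)+b_2^2(\la_2+\la_1^3/\la_0^2)+\la_1\la_3^2/\la_0^2 .\qedhere
\]
\end{proof}

The second family is
\[
f(X)=\prod_{i=1}^4(X^2+uX+y_i),\qquad y_i\longmapsto y_i+\tau^2+u\tau .
\]
Here the set of roots is stable under translation by $u$. Lemma \ref{additive} gives a restriction map
\[
r':E\longrightarrow k[u,\,y_1+y_2,\,y_1+y_3,\,y_1+y_4,\,\la_0],\qquad r'(\la_i)=u^{2^i-1}\la_0 .
\]

Put $\gamma_1=y_1+\dots+y_4$. The three conjugates of $(y_1+y_2)(y_3+y_4)$ have sum zero; let $\gamma_4$ and $\gamma_6$ be their second and third elementary symmetric functions. Then
\[
\prod_{i<j}(Y+y_i+y_j)=(Y^2+\gamma_1Y)^3+\gamma_4(Y^2+\gamma_1Y)+\gamma_6 .
\]
The $y_i+y_j$ are therefore integral over $k[\gamma_1,\gamma_4,\gamma_6]$, so the three $\gamma$'s are algebraically independent. With $Y=T^2+uT$ we have
\begin{align*}
r'(a(T))&=(T+u)^4\prod_{i<j}(Y+y_i+y_j)^2\\
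&=(T+u)^4\bigl((Y^4+\gamma_1^2Y^2)^3+\gamma_4^2(Y^4+\gamma_1^2Y^2)+\gamma_6^2\bigr).
\end{align*}
Hence $r'(a_j)=0$ for odd $j$, and $r'(z)=\gamma_1^2$. Omitting $r'$ from the notation, we also find
\[
D_1\equiv u^{16}+\gamma_4^2,\qquad D_2\equiv\gamma_4^2u^8+\gamma_6^2,\qquad D_3\equiv\gamma_6^2u^4\pmod z .
\]
It follows that $r'$ maps $A[\la_0^{-1}]$ onto $Q[\la_0^{\pm1}]$, where
\[
Q=k[u,\gamma_1^2,\gamma_4^2,\gamma_6^2]=k[u,z,D_1,D_2],
\]
and that
\begin{equation}\label{Qz}
Q/(z)=B[u]/(u^{28}+D_1u^{12}+D_2u^4+D_3).
\end{equation}

\begin{proposition}\label{local}
We have $E[\la_0^{-1}]=A[\la_0^{-1}]$, and $(r,r')$ is injective on this ring. The kernel $K$ of $r$ on $E[\la_0^{-1}]$ is the ideal generated by $z$, and $r'$ identifies it with $zQ[\la_0^{\pm1}]$.
\end{proposition}

\begin{proof}
The image of $A[\la_0^{-1}]$ under $(r,r')$ projects onto $S[\la_0^{-1}]$. The kernel of this projection contains the image $0\times zQ[\la_0^{\pm1}]$ of the ideal $(z)$. By Lemma \ref{S}, $S[\la_0^{-1}]$ is free over $k[D_1,D_2,\la_0^{\pm1},\la_1,\la_2,\la_3]$ on $1,\la_4$. Thus the series of $zQ$ and of $S[\la_0^{-1}]^0$ are exactly the two summands of the upper bound in Lemma \ref{bound}. All the assertions follow by counting dimensions.
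\end{proof}

\begin{corollary}\label{cechE}
We have $\cH^1(E)=0$ and $\cH^2(E)=\cH^2(S)$, and there is an exact sequence
\[
0\longrightarrow K\longrightarrow\cH^0(E)\xrightarrow{\ r\ }S\longrightarrow0 .
\]
In particular $\cH^0(E)\subset E[\la_0^{-1}]$ and $r(E)=S$, and $E$ acts on $\cH^2(E)$ through $r$.
\end{corollary}

\begin{proof}
Let $\bar A$ be the image of $A$ in $E[\la_0^{-1}]$. By Lemma \ref{unstable}, with $M=A$ and $M=0$, the maps $E\leftarrow A\to\bar A$ become isomorphisms when any $\la_i$ is inverted. So they induce isomorphisms on $\cH^*$.

Let $\bar K$ be the kernel of $\bar A\to S$. Every element of $K/\bar K$ is killed by a power of $\la_0$. On $K$ we have $\la_1^3=\la_0^2\la_2$ and $\la_2^3=\la_1^2\la_3$, so it is also killed by powers of $\la_1$ and $\la_2$. Hence $\cH^*(\bar K)=\cH^*(K)$. This is $K$, concentrated in \v Cech degree $0$, because $\la_0$ is invertible on $K$. Finally, the freeness in Lemma \ref{S} gives $\cH^0(S)=S$ and $\cH^1(S)=0$.
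\end{proof}

\subsection{Elimination of the remaining classes}

Put $L=\cH^2(S)$. By Lemma \ref{S} it is free over $B$ on the monomials
\[
\la_0^{-i_0}\la_1^{-i_1}\la_2^{-i_2}\la_3^i\la_4^j,\qquad i_0,i_1,i_2\ge1,\quad 0\le i\le3,\quad 0\le j\le1 .
\]
So $L^s=0$ for $s>1$, and $L^1=Be$, where $e=\la_3^3\la_4/\la_0\la_1\la_2$ has weight $33$. Multiplication is a perfect pairing of free $B$-modules
\begin{equation}\label{pairing}
S^m\times L^{1-m}\longrightarrow Be,
\end{equation}
since modulo $(D_1,D_2,D_3)$ the two monomial bases are dual.

Let $\ell:Q/(z)\to B$ be the coefficient of $u^{27}$ in the basis $1,u,\dots,u^{27}$ given by (\ref{Qz}). For $0\le j\le27$ put
\[
v_j=u^{27-j}+D_1u^{11-j}+D_2u^{3-j},
\]
where terms with negative exponents are omitted. These elements form the dual basis: $\ell(u^iv_j)$ is $1$ if $i=j$ and $0$ otherwise, for $0\le i\le27$.

The quotient $K/zK$ is an $S$-module. For $m\le2$, the monomial basis of $S^m$ acts on it as the distinct elements $\la_0^mu^j$ with $j\in\Sigma_m$, where
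\[
\Sigma_0=\{0\},\qquad\Sigma_1=\{0,1,3,7,15\},
\]
\[
\Sigma_2=\{0,1,2,3,4,6,7,8,10,14,15,16,18,22\}.
\]
We put $\Sigma_m=\emptyset$ for $m<0$. Finally, let $J=K\cap\ker d$. Since $d$ vanishes on the image of $E$, there is an exact sequence
\begin{equation}\label{JS}
0\longrightarrow J\longrightarrow\ker d\longrightarrow S\longrightarrow0 .
\end{equation}

\begin{proposition}\label{residue}
Let $s\ge0$. The map $d:K^s\to L^{s-1}$ is surjective. Its kernel $J^s$ contains $zK^s$, and $J^s/zK^s$ is free over $B$ on the $z\la_0^sv_j$ with $j\notin\Sigma_{2-s}$.
\end{proposition}

\begin{proof}
The map $d$ is $E$-linear and $r(z)=0$, so $d(zK)=0$. The element $z\la_0^2u^j$ has weight $j+6$, so it is killed by $d$ if $j<27$. Hence there is a constant $\varepsilon\in k$ such that
\[
d(z\la_0^2g)=\varepsilon\,\ell(g)\,e\qquad(g\in Q/(z)).
\]
By (\ref{pairing}) and linearity, this formula determines $d$ on all of $K$. If $\varepsilon=1$, it identifies $d(z\la_0^sg)$, for $s\ge0$, with the family $(\ell(u^jg))_{j\in\Sigma_{2-s}}$, and the Proposition follows.

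Suppose that $\varepsilon=0$. Then $d=0$, so $F^2\widehat E^0=L^{-2}$. This group contains the nonzero element $\la_3^2/\la_0\la_1\la_2^2$ of weight $5$. By Proposition \ref{comparison} it is the image of an invariant polynomial
\[
p=\mu c_5+\mu'c_2c_3+c_1p'\qquad(\mu,\mu'\in k).
\]

The span of $c_1,\dots,c_7$ is a submodule of $R_8$, so the linear part $\mu c_5$ of $p$ is invariant. But $c_5\mapsto c_5+c_1\tau^4$, and so $\mu=0$. Next, $p$ maps to zero in $\cH^0(E)$, so $r'(p)=0$. On the second family we have $c_1=0$, $c_2=\gamma_1$ and $c_3=\gamma_1u$, and so $\mu'=0$. Thus $p=c_1p'$, with $p'$ invariant of weight $4$.

Now $r(c_1)=r'(c_1)=0$, so $c_1$ maps into $F^1\widehat E^0=F^2\widehat E^0$. On this group $p'$ acts through $r(p')\in S^{0,4}=0$. Hence $p$ maps to zero in $\widehat E^0$, a contradiction.
\end{proof}

\begin{theorem}\label{E2}
For $s\ge1$ we have $F^1\widehat E^s=0$, and $E^s\to(\ker d)^s$ is an isomorphism; for $s=0$ this map is surjective. In particular multiplication by $\la_0$ is injective on $E^{>0}$. The series of $E^{>0}$ is $\Phi(\sigma,q)$, and that of $E^0$ is $\Psi(q)$.
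\end{theorem}

\begin{proof}
The group $F^1\widehat E^s=F^2\widehat E^s$ is the cokernel of $d:\cH^0(E)^{s-1}\to L^{s-2}$, which vanishes for $s\ge1$. The assertions on $E^s$ and on $\la_0$ follow from Proposition \ref{comparison} and Corollary \ref{cechE}.

By (\ref{JS}), for $s\ge1$ the series of $E^s$ is that of $S^s\oplus K^s$ minus that of $L^{s-1}$. By (\ref{pairing}), $L^0$ and $L^1$ have the series
\[
(q^{17}+q^{25}+q^{29}+q^{31}+q^{32})\,b(q)\qquad\text{and}\qquad q^{33}b(q).
\]
Together with Lemma \ref{S} and Proposition \ref{local} this gives $\Phi$. Then (\ref{euler}) gives $\Psi$.
\end{proof}

\section{The mod $2$ spectral sequences collapse. Poincar\'e series}

\begin{theorem}\label{collapse}
The mod $2$ Eilenberg--Moore spectral sequences for $PU(8)$, $PO(8)$ and $PSp(8)$ collapse at $E_2$.
\end{theorem}

\begin{proof}
Each of the three groups acts by conjugation on the Hermitian matrices over $\mathbf C$, $\mathbf R$ or $\mathbf H$. Restricting to diagonal matrices, we see that the total Stiefel--Whitney class of this representation pulls back to $\prod_{i<j}(1+x_i+x_j)$. Hence the $a_j$, and with them all the elements of $A$, are permanent cycles.

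Suppose that the differentials before $d_m$ vanish, and consider first $PU(8)$ and $PO(8)$. If $y\in E$, then $\la_0^Ny\in A$ for some $N$, so $\la_0^Nd_my=0$. Since $d_my\in E^{>0}$, Theorem \ref{E2} gives $d_my=0$.

For $PSp(8)$ we have $E_2=k[\la_0,\la_1]\otimes E^{(2)}$ by (\ref{twist}). The same argument, with $\la_2$ in place of $\la_0$, shows that $d_m$ takes values in $k[\la_0,\la_1]\otimes(E^0)^{(2)}$. This subring injects into the $E_2$-term for $Sp(1)^8/\{\pm1\}$, which is generated by $\la_0$, $\la_1$ and the $x_i+x_j$. These generators are permanent cycles, because $x_i+x_j$ is a Stiefel--Whitney class of the representation on the $(i,j)$ matrix entry. By naturality, $d_m=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{series}]
The formulas for $PU(8)$, $PO(8)$ and $PSp(8)$ follow from Theorems \ref{E2} and \ref{collapse}.

For $G=PU(8)$ or $PO(8)$, let $\mathfrak a\subset H^*(BG,k)$ be the ideal of classes of positive filtration. Let $c$ and $\alpha$ be the classes represented by $c_1$ and $\la_0$. The cocycle $c_1\tau$ is the coboundary of $c_2$, and there is no class of filtration at least $2$ in the degree of $c\alpha$. Hence $c\alpha=0$. Since multiplication by $\alpha$ is injective on $\mathfrak a$, we get $c\,\mathfrak a=0$. The quotient by $\mathfrak a$ is the domain $E^0$, so $\mathfrak a$ is exactly the annihilator of $c$.

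The double cover $BPSO(8)\to BPO(8)$ has characteristic class $c$. The kernel and cokernel of multiplication by $c$ have the series $\Phi(t,t)$ and $(1-t)\Psi(t)+\Phi(t,t)$. The Gysin sequence gives the formula for $PSO(8)$.

Let $m=2$ or $4$. The map $B(U(8)/\mu_m)\to BPU(8)$ has fibre $B(S^1/\mu_m)$. The class of the extension $U(8)\to U(8)/\mu_m$, reduced mod $2$, generates the cohomology of this fibre. By the Leray--Hirsch theorem, $H^*(B(U(8)/\mu_m),k)$ is a polynomial ring over $H^*(BPU(8),k)$ on a class of degree $2$.

Now $B(SU(8)/\mu_m)$ is the circle bundle of the determinant over $B(U(8)/\mu_m)$. Its mod $2$ Euler class vanishes on $B(S^1/\mu_m)$, because $8/m$ is even, and it restricts to $c_1$ on $BU(8)$. So it equals $c$. The Gysin sequence gives the series
\[
\frac{(1-t^2)\Psi(t^2)+(1+t)\Phi(t,t^2)}{1-t^2}.\qedhere
\]
\end{proof}

\section{Higher torsion and the integral cohomology}

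We first find the groups $\EZ^{s,w}$, and then return to topology. Write $h^s(M)$ for the cohomology of a complex $(M,\beta)$, and put
\[
\nu(q)=q+q^9+q^{13}+q^{15}+q^{21}+q^{23}+q^{27}.
\]

The formula defining $a(T)$ also defines an integral symmetric polynomial, which translation carries to $a(T+2\tau)$. Hence $\beta a(T)=\la_0a'(T)$. The $a_j$ with $j$ odd vanish in $E[\la_0^{-1}]$ by Proposition \ref{local}, so all the $\beta a_j$ vanish there. Therefore $\beta$ is $B$-linear on $E[\la_0^{-1}]$. It preserves $K$ and induces a differential on $S$. On
\[
K=z\,k[u,z,D_1,D_2,\la_0^{\pm1}]
\]
it acts as $\la_0\,\partial/\partial u$. In particular $K$ and $zK$ are acyclic.

\begin{lemma}\label{bockstein}
\begin{enumerate}
\item[(i)] $h^*(S)$ is free over $B$ on $1,\la_0,\rho,\la_0\rho$, where
\[
\rho=\la_4\la_3^2+D_1\la_3\la_2^2+D_2\la_2\la_1^2+D_3\la_1\la_0^2
\]
has bidegree $(3,32)$.
\item[(ii)] In degrees $s\ge1$, $h^*(J)$ is free over $B$ on the classes of
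\[
z\la_0v_j\quad(j=5,9,11,17,19,23),\qquad z\la_0^2v_1,\qquad z\la_0^3v_1 .
\]
\item[(iii)] For $s\ge1$ the sequence $0\to h^s(J)\to h^s(E)\to h^s(S)\to0$ is exact.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $S_0$ be the quotient of $B[\la_0,\la_1^2,\la_2^2,\la_3^2]$ by the first relation of Lemma \ref{S}. Then $S$ is free over $S_0$ on the squarefree monomials in $\la_1,\dots,\la_4$, and $(S,\beta)$ is the Koszul complex of $\la_0^2,\dots,\la_3^2$ over $S_0$. In the polynomial ring these four elements form a regular sequence, and the relation lies in the ideal they generate. So the homology is free over $B[\la_0]/(\la_0^2)$ on $1$ and on a chain whose boundary is the relation. Such a chain is $\rho$.

(ii) In degrees $s\ge0$, $J$ is the intersection of $K$ with the image of $E$, so it is a subcomplex. We may replace it by $J/zK$. The derivative $\partial v_j/\partial u$ is $v_{j+1}$ for even $j$ and zero for odd $j$. By Proposition \ref{residue}, a basis of $h^s(J)$ is therefore given by the $z\la_0^sv_j$ with
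\[
j\text{ odd},\qquad j\notin\Sigma_{2-s},\qquad j-1\in\Sigma_{3-s}.
\]
These are the elements listed.

(iii) By Theorem \ref{E2} we may compute $h^s(E)$, $s\ge1$, from the complex $\ker d$. In the long exact sequence of (\ref{JS}) the connecting maps vanish, because $1$ and $\la_0$ lift to cycles and $h^s(J)=0$ for $s\ge4$.
\end{proof}

\begin{proposition}\label{orders}
\begin{enumerate}
\item[(i)] The group $\EZ^1$ is killed by $8$. Its cyclic summands of order at least $4$ are counted by $\nu(q)b(q)$, and those of order $8$ by $q\,b(q)$.
\item[(ii)] The groups $\EZ^3$ and $\EZ^4$ are killed by $4$, and their summands of order $4$ are counted by $q^{32}b(q)$ and $q^{33}b(q)$. Multiplication by the integral class $\la_0$ is an isomorphism $2\EZ^3\to2\EZ^4$.
\item[(iii)] For $s=2$ and $s\ge5$, the group $\EZ^s$ is killed by $2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $n_s(q)$ count the cyclic summands of $\EZ^s$ of order at least $4$. For $s\ge1$ the series of $h^s(E)$ is $n_s+n_{s+1}$. By Lemma \ref{bockstein}, for $s=1,2,3,4$ these series are
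\[
\nu b,\qquad q^{32}b,\qquad(q^{32}+q^{33})b,\qquad q^{33}b,
\]
and they vanish for $s\ge5$. Hence $n_1=\nu b$, $n_3=q^{32}b$, $n_4=q^{33}b$, and the other $n_s$ are zero. This proves (iii). It also shows that $2\EZ^1$ is concentrated in odd weights.

We now use the filtration on $\EZ^s=\widehat\EZ^s$, $s\ge1$. Its three quotients are killed by $2$. After any $\eta_i$ is inverted, the Bockstein sequence becomes a short exact sequence
\begin{equation}\label{short}
0\longrightarrow\EZ[\eta_i^{-1}]\longrightarrow E[\eta_i^{-1}]\xrightarrow{\ \delta\ }\EZ[\eta_i^{-1}]\longrightarrow0 .
\end{equation}
In particular $\delta$ is surjective on the cohomology of the last column of the double complex, so $F^2\widehat\EZ^s=\delta F^2\widehat E^{s-1}$. For $s\ge2$ this is zero by Theorem \ref{E2}, and hence $4\EZ^s=0$.

Consequently, for $s\ge2$, sending $2y$ to the class of the reduction of $y$ defines an injection $2\EZ^s\to h^s(E)$. By the values of $n_3$ and $n_4$, it identifies $2\EZ^3$ with the even weight part of $h^3(E)$, and $2\EZ^4$ with $h^4(E)$. These project isomorphically onto $B\rho$ and $B\la_0\rho$. This proves (ii).

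It remains to find the size of $4\EZ^1$. We have $2\EZ^1\subset F^1\widehat\EZ^1$. The opposite inclusion holds because $F^1\widehat E^1=0$. So it suffices to compute $F^1\widehat\EZ^1$ in odd weights. From (\ref{short}) and $\cH^1(E)=0$ we get exact sequences
\[
0\to\cH^0(\EZ)^s\to\cH^0(E)^s\to\cH^0(\EZ)^{s+1}\to\cH^1(\EZ)^s\to0,
\]
\[
0\to\cH^1(\EZ)^{s+1}\to\cH^2(\EZ)^s\to L^s\to\cH^2(\EZ)^{s+1}\to0 .
\]
The first identifies $\cH^0(\EZ)$ with the $\beta$-cycles of $\cH^0(E)$. Since $K$ is acyclic, it also gives $\cH^1(\EZ)^s=h^{s+1}(S)$. Thus $F^1\widehat\EZ^1/F^2\widehat\EZ^1=h^1(S)$, with series $q\,b$.

Let $m_s$ and $l_s$ be the series of the odd weight parts of $\cH^2(\EZ)^s$ and $L^s$. The second sequence and Lemma \ref{bockstein}(i) give successively
\[
m_3=0,\qquad m_2=q^{33}b,\qquad m_1=l_1-m_2=0,\qquad m_0=l_0,
\]
\[
m_{-1}=q\,b+l_{-1}-l_0 .
\]
By (\ref{pairing}), $l_0=(q^{17}+q^{25}+q^{29}+q^{31})b$, and $l_{-1}$ is the sum of the $q^{31-j}b$ over the even $j\in\Sigma_2$. Therefore $m_{-1}=\nu b$.

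The odd weight part of $\cH^0(E)^0$ is spanned by the monomials of $K^0$ containing an odd power of $u$. It contains no nonzero cycle. So no differential hits $\cH^2(\EZ)^{-1}$ in odd weights, and there $F^2\widehat\EZ^1$ has the series $\nu b$.

Altogether the length of $2\EZ^1$ has the series $(q+\nu)b$. Since $2\EZ^1/4\EZ^1$ has the series $n_1=\nu b$, the group $4\EZ^1$ has the series $q\,b$. This proves (i).
\end{proof}

\begin{proposition}\label{intcollapse}
The integral Eilenberg--Moore spectral sequence for $PU(8)$ collapses at $E_2=\EZ$.
\end{proposition}

\begin{proof}
Suppose that $d_m$ is the first nonzero differential; $m$ is odd for parity reasons. By Theorem \ref{collapse} its image reduces to zero mod $2$, so it lies in $2\EZ^3\oplus2\EZ^4$. Hence $m=3$, and the source is $\EZ^0$ or $\EZ^1$. Theorem \ref{cg} excludes $\EZ^0$.

We claim that
\[
\EZ^1=\delta E^0+\la_0\EZ^0+2\EZ^1 .
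\]
By Lemma \ref{bockstein}, $h^1(E)$ is spanned by classes $\la_0y$, where $y$ is a $B$-multiple of $1$ or of one of the $zv_j$ with $j=5,9,11,17,19,23$. These indices are not in $\Sigma_2$, so $y\in(\ker d)^0$. By Theorem \ref{E2}, $y$ comes from a $\beta$-cycle $\tilde y\in E^0$ of even weight. Then $\delta\tilde y$ lies in $2\EZ^1$ and has even weight, so it is zero. Thus $\tilde y$ lifts to $\EZ^0$, and the claim follows.

The subgroup $\la_0\EZ^0$ consists of permanent cycles. So does $\delta E^0$. Indeed, represent $y\in E^0$ by a mod $2$ cocycle of the double complex of the bar construction. Lift it to an integral cochain whose component on $BU(8)$ is a cocycle. Half of the coboundary of this lift is an integral cocycle with leading term $\delta y$. Finally $d_3$ kills $2\EZ^1$, because $4\EZ^4=0$. Hence $d_3=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The ranks are those of the cohomology of $BSU(8)$. The number of finite cyclic summands follows from Theorem \ref{series} and the universal coefficient formula.

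By Proposition \ref{intcollapse}, the torsion subgroup $\mathcal T$ of $H^*(BPU(8),\Z)$ has a filtration $\mathcal T=\mathcal T_1\supset\mathcal T_2\supset\cdots$ with $\mathcal T_s/\mathcal T_{s+1}=\EZ^s$. The universal coefficient formula applies to the cobar complex too. So Theorem \ref{collapse} shows that $\mathcal T/2$ and $\bigoplus_{s\ge1}\EZ^s/2$ have the same dimension in each total degree. This forces all the maps $\mathcal T_{s+1}/2\to\mathcal T_s/2$ to be injective, and therefore
\[
2\mathcal T_s/2\mathcal T_{s+1}\simeq2\EZ^s .
\]

The total degree has the same parity as $s$. By Proposition \ref{orders} we obtain $2\mathcal T^{\mathrm{even}}\simeq2\EZ^4$ and an exact sequence
\[
0\longrightarrow2\EZ^3\longrightarrow2\mathcal T^{\mathrm{odd}}\longrightarrow2\EZ^1\longrightarrow0 .
\]
Multiplication by the generator of $H^3(BPU(8),\Z)$ maps $2\mathcal T^{\mathrm{odd}}$ to $2\mathcal T^{\mathrm{even}}$. Its restriction to $2\EZ^3$ is an isomorphism, by Proposition \ref{orders}(ii). So the sequence splits, and
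\[
2\mathcal T\simeq2\EZ^1\oplus2\EZ^3\oplus2\EZ^4 .
\]
The summands of order $4$ and $8$ are now read off from Proposition \ref{orders}, a class of bidegree $(s,w)$ having degree $s+2w$.
\end{proof}

\end{document}
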